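# First-order cut elimination without syntax

Claude

*Autonomous unpublished manuscript*

> Cut elimination is usually performed on derivations, one inference rule at a time. This paper performs it on first-order combinatorial proofs, which are maps of graphs with neither inference rules nor witness terms. Cuts are removed by three operations on graphs. The main theorem is termination: provided no cut copies a cut of equal or higher rank, every sequence of operations ends in a cut-free combinatorial proof. Without the proviso, reduction can run forever, even in propositional logic.

## 1 Introduction

A combinatorial proof of a first-order formula $\varphi$ [Hug19] is a map from a linked graph to a graph $\mathcal G(\varphi)$. It records which atoms are paired and which parts are copied, but no order of inference and no witnesses. It can be checked in polynomial time. A *cut* combinatorial proof of $\varphi$ is a combinatorial proof of $\varphi\vee(\theta_1\wedge\neg\theta_1)\vee\dots\vee(\theta_n\wedge\neg\theta_n)$. Hughes asked for a procedure that eliminates the cuts [Hug19, §17]. This paper gives one for classical logic.

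For example, let $\varphi=\exists x\,(px\wedge\bar p\,sx)\vee\bar p c\vee p\,ssc$. Here is a proof which uses the lemma $\forall y\,(\bar py\vee p\,sy)$ twice. We write its source graph as a formula, with equal superscripts marking links:
$$\exists x\,(p^1x\wedge\bar p^2sx)\ \vee\ \bar p^3c\ \vee\ p^5ssc\ \vee\ \Big[\,\forall y\,(\bar p^1y\vee p^2sy)\wedge\big(\exists z\,(p^3z\wedge\bar p^4sz)\vee\exists z\,(p^4z\wedge\bar p^5sz)\big)\Big].$$
A *structural* step copies the lemma with its *kingdom*, which here adds $\exists x\,(px\wedge\bar p\,sx)$. Two *logical* steps break up the resulting cuts, and four *atomic* steps remove the pieces, leaving
$$\exists x\,(p^3x\wedge\bar p^4sx)\ \vee\ \exists x\,(p^4x\wedge\bar p^5sx)\ \vee\ \bar p^3c\ \vee\ p^5ssc .$$
Every intermediate object is a combinatorial proof. The witnesses $c$ and $sc$ are never recorded in them.

The main theorem is cut elimination (Theorem 5.6). It applies to arbitrary cut formulas, prenex or not, and allows steps in any order subject to one condition on ranks. Theorem 5.8 shows that the condition cannot be dropped. We do not obtain unique normal forms.

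## 2 Notation and terminology

We recall the definitions of [Hug19].

**Graphs.** Write $G+H$ for disjoint union, and $G\times H$ for the ***join***, which is $G+H$ with all edges between $G$ and $H$. A ***cograph*** is built from single vertices by these operations. Its ***cotree*** is the tree of alternating $+$- and $\times$-nodes, each with at least two children, which expresses this construction. Two vertices are adjacent if and only if their lowest common ancestor is a $\times$-node. The ***factors*** of a connected cograph are the subgraphs given by the children of the root.

**Fographs.** Formulas are in negation normal form, without equality, with constants $1$ and $0$. Bound variables are distinct from each other and from free variables. The graph $\mathcal G(\varphi)$ has an atom-labelled vertex (a ***literal***) for each atom occurrence and a variable-labelled vertex (a ***binder***) for each quantifier. It translates $\vee$ by $+$, $\wedge$ by $\times$, $\forall x\,\theta$ by $x+\mathcal G(\theta)$, and $\exists x\,\theta$ by $x\times\mathcal G(\theta)$.

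The ***scope*** of a binder is the set of leaves below its parent in the cotree. The binder is ***existential*** if that parent is a $\times$-node, and ***universal*** otherwise. An $x$-binder ***binds*** the literals in its scope which contain $x$. A ***fograph*** is a cograph of literals and binders, with at least one literal, in which the scope of each $x$-binder contains a literal and no other $x$-binder. It is ***rectified*** if each bound variable has a single binder, and this binds every literal containing the variable.

**Fonets.** A fograph is ***linked*** if its literals other than $1$ are partitioned into ***links***: pairs of ***mates*** with dual predicate symbols. When discussing substitutions we give each binder its own variable and identify the two. A ***dualizer*** $\delta$ assigns terms to the existential binders so that substitution makes mates dual. The substituted atom of a literal is its ***instance***.

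A ***dependency*** is a pair of an existential $x$ and a universal $y$ such that $y$ occurs in $\delta(x)$ for every dualizer $\delta$. A ***leap*** is a link or a dependency. A ***bimatching*** is a non-empty set of vertices on which the edges and the leaps each induce a perfect matching. A ***fonet*** is a linked fograph with a dualizer and no bimatching.

**Combinatorial proofs.** A graph homomorphism $f$ is a ***skew fibration*** if, whenever $w$ is adjacent to $f(v)$, some neighbour of $v$ has image not adjacent to $w$. A ***combinatorial proof*** of a rectified fograph $G$ is a label-preserving skew fibration $f:N\to G$ from a fonet, such that:

- existential binders map to existential binders;
- if $b$ binds $f(l)$, exactly one binder in $f^{-1}(b)$ binds $l$.

A part of $N$ lies ***over*** any part of $G$ containing its image.

We use three known facts.

- **(F1)** [Hug06b, §3] A homomorphism of cographs is a skew fibration if and only if it maps every maximal clique onto a maximal clique.
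- **(F2)** [Hug19, §10] A combinatorial proof maps universal binders to universal binders. Every fonet has a most general dualizer $\delta$, with no existential variable in its values, and $x,y$ is a dependency if and only if $y$ occurs in $\delta(x)$.
- **(F3)** [Hug19, §10.1] Every rectified fonet is built from links and $1$-literals by three operations:
  1. adding an isolated binder $y$;
  2. adding a binder $x$ adjacent to a non-empty portion, and replacing some terms there by $x$;
  3. taking the union of two fonets, with all edges between a portion of one and a portion of the other.

  Each *portion* is a union of connected components, and contains a literal unless it is empty. The operations create no dependencies except, in the first, some involving $y$.

## 3 Cuts

Reducing a quantified cut leaves cuts with parameters, so we allow existentially closed cuts $\exists\vec x\,(\theta\wedge\neg\theta)$. For a fograph $A$, let $\bar A$ be its complement graph, with atoms dualized and bound variables renamed.

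**Definition 3.1.** A ***cut*** is a rectified fograph $\chi=X\times A\times\bar A$, where $X$ is a possibly empty join of binders, and $A$ is a single literal or disconnected. In the first case $\chi$ is ***atomic***. In the second, write
$$A=Y+A_1+\dots+A_q,\qquad \bar A=Y'\times\bar A_1\times\dots\times\bar A_q,$$
where $Y$ consists of the isolated binders and the $A_i$ are the other components. The ***subcuts*** of $\chi$ are
$$\chi_i=X\times Y'\times\bar A_i\times A_i\qquad(1\le i\le q),$$
with each variable $y$ of $Y$ replaced in $A_i$ by its counterpart $y'$ in $Y'$, and all bound variables then renamed afresh.

Each $\bar A_i$ is a literal or disconnected, so subcuts are cuts. The graph of any $\theta\wedge\neg\theta$ is a cut with $X$ empty.

Fix a formula $\varphi$ and a finite set $\mathcal C$ of cuts closed under subcuts. From now on a ***proof*** is a combinatorial proof
$$f:N\to G,\qquad G=\mathcal G(\varphi)+\textstyle\sum_{\chi\in\mathcal C}\chi .$$
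Every cut combinatorial proof of $\varphi$ becomes a proof in this sense on adding its iterated subcuts to the target. A proof is ***cut-free*** if $N$ lies over $\mathcal G(\varphi)$, in which case it is a combinatorial proof of $\varphi$.

## 4 Kingdoms

**Definition 4.1.** A ***tree*** for a labelled cograph is a tree of $+$- and $\times$-nodes which expresses it, such that:

- the root is a $+$-node, and the children of a $+$-node are leaves or $\times$-nodes;
- a $\times$-node has at least two children, each a binder or a $+$-node (called a ***slot***);
- every internal node has a child which is not a binder.

The tree is ***reduced*** if no slot has a $\times$-node as its only child.

Every fograph has a unique reduced tree, obtained from the cotree by inserting unary $+$-nodes where required.

**Definition 4.2.** Given a linked fograph, a tree for it and a dualizer $\delta$, the ***wiring*** $\Gamma$ is the graph on the nodes of the tree whose edges are:

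- the links;
- the tree edges;
- a ***jump*** from the parent of $y$ to $x$, whenever the universal binder $y$ occurs in $\delta(x)$.

The ***premises*** of an internal node are its jumps and the edges to its children. A path or cycle, without repeated nodes, is ***switching*** if it contains at most one premise of each $+$-node. A set of nodes is ***convex*** if it contains every switching path whose ends it contains.

By *the* wiring of a fonet we mean that of its reduced tree and a most general dualizer. By (F2), its jumps come from the dependencies.

**Definition 4.3.** The ***kingdom*** of a slot is the least set of nodes which contains it and

- **(K1)** contains the far ends of the premises of its members, and the mates of its literals;
- **(K2)** contains the parents of its existential binders;
- **(K3)** is convex.

## 5 Reduction

Let $f:N\to G$ be a proof, and take the reduced tree of $N$. A ***redex*** is a child $J$ of the root lying over a cut $\chi$. By (F1) it is a $\times$-node. A child of $J$ is ***mixed*** if its image meets more than one factor of $\chi$.

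**Lemma 5.1.**

(a) A mixed child of $J$ is a slot whose children are all $\times$-nodes.

(b) Suppose $J$ has no mixed child, and $H$ is a factor of $\chi$. The part of $J$ over $H$ is non-empty and its maximal cliques map onto maximal cliques of $H$. It is a single binder if $H$ is a binder, and a single slot of literals if $H$ is a literal.

*Proof.* (a) Let $E$ be mixed, hence a slot. Fix a maximal clique $Q$ of the join of the other children. For each maximal clique $R$ of $E$, the sets $f(Q)$ and $f(R)$ partition a maximal clique of $\chi$, by (F1). So $f(R)$ meets a factor $H$ if and only if $f(Q)\cap H$ is not a maximal clique of $H$. This condition does not involve $R$. Since $E$ is mixed, every $f(R)$ meets two factors, so no child of $E$ is a leaf.

(b) Here $J$ is the join of its parts over the factors, so the first claim follows from (F1). For the second, adjacent vertices have distinct images, and every slot has a literal below it. ∎

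**Definition 5.2.** Let $E$ be a slot of a redex $J$, with children $e_1,\dots,e_k$, none a binder. Let $Z$ consist of $J$, its binder children, and the kingdoms of its slots other than $E$. To ***split*** $J$ at $E$:

- replace $Z$ by disjoint copies $Z^1,\dots,Z^k$, each with its links;
- if a node of $Z$ has its parent outside $Z$, give all its copies that same parent;
- replace $E$ by unary $+$-nodes $E^1,\dots,E^k$, where $E^i$ has parent $J^i$ and child $e_i$.

Each copy of a leaf has the image of the original.

**Definition 5.3.** A ***step*** at a redex $J$ over $\chi$ is one of the following.

*Structural.* If $J$ has a mixed child, split $J$ at it.

*Atomic.* Suppose $J$ has no mixed child and $\chi$ is atomic. Let $E$ and $D$ be the two slots of $J$, in either order, and split $J$ at $E$. For each $i$, replace the mate $u_i$ of $e_i$ by the children of $D^i$. These keep their links, and take the parent, image and label of $u_i$. Delete what remains of $J^i$.

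*Logical.* Suppose $J$ has no mixed child and $\chi$ is not atomic. Call $i$ ***live*** if some leaf of $J$ lies over $A_i$. Erase the children of $J$ over $\bar A_i$ for every $i$ which is not live, and go on erasing:

- the children of an erased node, and the mate of an erased literal;
- any $\times$-node other than $J$ with an erased child;
- any $+$-node all of whose non-binder children are erased.

Then replace $J$ by a $\times$-node $J_i$ over $\chi_i$ for each live $i$, discarding the binders of $J$ over $X$, $Y$ and $Y'$. The children of $J_i$ are:

- a new binder over each binder of $X$ and $Y'$;
- the children of $J$ over $\bar A_i$;
- the part of $J$ over $A_i$.

The last item means the following. If $J$ has one child $U$ over $A$, we take a new slot $U_i$ holding the children of $U$ over $A_i$. If $J$ has several, they form a connected graph, so they lie over a single $A_i$, and we take them all.

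The literals in an atomic step do have mates: a fonet has no $0$-literal, so no redex lies over $X\times 1\times 0$.

A ***priority*** is a function $\rho:\mathcal C\to\mathbb N$ which is smaller on subcuts, such as the number of vertices of $A$. The ***width*** of a redex is its number of children. The ***rank*** of a redex of width $w$ over $\chi$ is $(\rho(\chi),-w)$, ordered lexicographically. A step at $J$ is ***admissible*** if every other redex in the copied set $Z$ has lower rank than $J$. Logical steps copy no redex and are always admissible.

**Theorem 5.4 (Preservation).** *Every step turns a proof into a proof.*

*Proof.* Section 6. ∎

**Theorem 5.5 (Termination).** *For any priority, every sequence of admissible steps is finite, and every proof which is not cut-free has an admissible step.*

*Proof.* Section 7. ∎

These two theorems give the main result.

**Theorem 5.6 (Cut Elimination).** *Every maximal sequence of admissible steps from a cut combinatorial proof of $\varphi$ ends in a cut-free combinatorial proof of $\varphi$. Each of its links maps to the ends of a walk in the original target which alternates between images of original links and pairs of opposite literals of a cut.*

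*Proof.* Only the second sentence remains. Identify each literal of a subcut with the literal it came from. Splitting and logical steps then create no new images of links. In an atomic step, a moved literal $b$ with mate $m$ gives a link with image $\{f(u_i),f(m)\}$. These are the ends of the walk $f(u_i),f(e_i),f(b),f(m)$. Conclude by induction on the number of steps. ∎

At the level of cut formulas the order is free. Call a cut ***exposed*** if a redex lies over it, but none lies over a cut of which it is an iterated subcut.

**Corollary 5.7.** *Any exposed cut can be emptied by finitely many steps at redexes over it, and then stays empty. Emptying exposed cuts in any order gives a cut-free proof after at most $|\mathcal C|$ stages.*

*Proof.* Section 7. ∎

**Theorem 5.8 (Looping).** *If inadmissible steps are allowed, there is a propositional proof with an infinite sequence of steps and infinitely many cut-free reducts.*

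*Proof.* Section 8. ∎

## 6 Proof of the Preservation Theorem

### 6.1 Recognizing proofs from trees

**Lemma 6.1.** Let $N$ be a labelled cograph with a tree, and $f:N\to G$ a label-preserving homomorphism. Suppose:

- **(B1)** $f$ maps maximal cliques onto maximal cliques, and binders with a $\times$-parent (resp. $+$-parent) to existential (resp. universal) binders;
- **(B2)** for each variable $x$ bound in $G$, the subtrees at the parents of the $x$-binders are pairwise disjoint, and together contain every literal containing $x$.

Then $N$ is a fograph, its bindings are those indicated by the tree, and $f$ is a combinatorial proof whenever $N$ is a fonet. Conversely, every proof satisfies (B1) and (B2) for its reduced tree.

*Proof.* The cotree results from removing unary $+$-nodes and merging the $\times$-nodes they separated. This leaves unchanged the scope of a binder with a $+$-parent. The scope of an $x$-binder $b$ with a $\times$-parent may grow, but $b$ is adjacent to everything else in it. So it contains no other $x$-binder, since that would have the same image as $b$.

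Thus the scopes of the $x$-binders are disjoint, each contains a literal, and every literal containing $x$ lies in exactly one. Now apply (F1). The converse follows from (F1) and (F2). ∎

**Lemma 6.2.** A linked fograph is a fonet if, for some tree and dualizer, its wiring has no switching cycle.

*Proof.* A bimatching $W$ contains a cycle alternating between edges $v_iw_i$ and leaps $w_iv_{i+1}$. Let $J_i$ be the lowest common ancestor of $v_i$ and $w_i$, a $\times$-node. Any other leaf below $J_i$ is adjacent to $v_i$ or $w_i$, so is not in $W$. Hence the subtrees at the $J_i$ are disjoint.

Take the tree path from $v_i$ to $w_i$, stopping at the parent of any end which is a universal binder. Connect these paths by the links and jumps corresponding to the leaps. Every $+$-node visited contributes its parent edge and one premise, so this is a switching cycle. ∎

### 6.2 Schedules

Suppose the internal nodes of a wiring are linearly ordered, with children before parents. Write $\Gamma_{<v}$ for the subgraph consisting of all leaves, all links, and the internal nodes before $v$ with their premises. Define $\Gamma_{\le v}$ likewise.

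**Definition 6.3.** The order is a ***schedule*** if:

- **(S1)** a $+$-node with a jump to $x$ comes after the parent of $x$;
- **(S2)** the children of each $\times$-node $J$ lie in distinct connected components of $\Gamma_{<J}$.

**Lemma 6.4.** Suppose $\Gamma$ has a schedule, and let $J$ be a $\times$-node.

(a) $\Gamma$ has no switching cycle.

(b) The components of each $\Gamma_{<v}$ and $\Gamma_{\le v}$ are convex.

(c) No switching path avoiding $J$ connects the subtrees at two different children of $J$.

(d) The kingdom of a slot of $J$ lies in that slot's component of $\Gamma_{<J}$.

*Proof.* (a) The last internal node of a switching cycle meets the cycle in two premises, so it is a $\times$-node. The rest of the cycle contradicts (S2).

(b) Suppose a switching path leaves a component $K$ and returns. Some internal node of the excursion lies beyond the initial segment defining $K$, for otherwise the excursion would be part of $K$. The last such node $w$ meets the path in two premises, so it is a $\times$-node. Two of its children are connected in $\Gamma_{<w}$ through the path and $K$, contradicting (S2).

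(c) By (b) the path lies in $\Gamma_{\le J}$, hence in $\Gamma_{<J}$. This contradicts (S2).

(d) The component satisfies (K1) by construction, (K2) by (S1), and (K3) by (b). ∎

**Lemma 6.5.** The wiring of a fonet has a schedule.

*Proof.* First we obtain a schedule for some tree, by induction on the construction (F3), always keeping the root last. For a link or a $1$-literal the root is the only internal node.

An isolated binder becomes a child of the root, and all new jumps start there. For a union without new edges, concatenate the two orders and merge the roots.

In the remaining cases, gather the root's children in each portion under a new $+$-node, moving the jumps of their universal binders with them. Add a $\times$-node above the two new $+$-nodes, or above the new $+$-node and the new binder. Schedule the new nodes just before the root. Then (S1) is preserved, and (S2) holds at the new $\times$-node because no edge connects its two sides.

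Next we make the tree reduced. Let a slot $V$ of $J$ have the $\times$-node $J'$ as its only child, and let $K$ be the component of $V$ in $\Gamma_{<J}$. Reorder the nodes before $J$ so that those outside $K$ come first, keeping relative order inside and outside $K$. This is still a schedule, because the conditions at a node involve only its own component.

Now delete $V$ and $J$. Give $J'$ the parent and the other children of $J$. Condition (S1) persists. The new children lie in distinct components outside $K$, so (S2) holds at $J'$. These components are attached to $K$ only at $J'$, so (S2) persists at the later nodes of $K$. From the old position of $J$ onwards the components are as before. Repeat until the tree is reduced. ∎

For the rest of the section fix a proof, a most general dualizer $\delta$, and a schedule.

### 6.3 Splitting

**Lemma 6.6.** In Definition 5.2:

(a) $Z$ is disjoint from the component of $E$ in $\Gamma_{<J}$, and its internal nodes other than $J$ come before $J$;

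(b) $Z$ is convex;

(c) every edge leaving $Z$, except $JE$, is a premise of a $+$-node outside $Z$.

*Proof.* (a) follows from Lemma 6.4(d) and (S2).

(b) A switching path with ends in $Z$ lies in $\Gamma_{\le J}$, by Lemma 6.4(b). Break it at $J$ if it passes through $J$. Apart from $J$, each piece lies in the component of a single child of $J$ in $\Gamma_{<J}$. That child is not $E$, by (a). So the piece has both ends in one kingdom, or is a single binder, and lies in $Z$.

(c) By (K1) such an edge is a premise of a node outside $Z$. If that node were a $\times$-node, the other end would be an existential binder or a slot. The first is excluded by (K2). For the second, a slot enters the kingdom of another slot only as a child of a member, or as an inner node of a switching path. Such a path uses its parent edge. Either way its parent is in the kingdom. ∎

**Lemma 6.7.** The result of splitting satisfies (B1) and (B2), and has a dualizer whose wiring has no switching cycle.

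*Proof.* By Lemma 6.6(a,c) the result is a tree: copies are only ever added below $+$-nodes. The projection sending copies to originals is a homomorphism and maps maximal cliques onto maximal cliques, which gives (B1). A binder is copied only together with its parent, which gives (B2).

*Dualizer.* Let $\tau_i$ rename the binders of $Z$ to their $i$th copies. Put $\delta'(x^i)=\delta(x)\tau_i$ for existential $x\in Z$, and $\delta'(x)=\delta(x)$ otherwise.

If $x\notin Z$, then $\delta(x)$ contains no universal binder of $Z$, by (K1). The same holds if $x$ is a child of $J$, by (S1). The children of $J$ are the only binders of $Z$ which can bind literals outside $Z$. So literals outside $Z$ keep their instances, while the instance of a literal in $Z^i$ is that of its original under $\tau_i$. No link leaves $Z$, so $\delta'$ is a dualizer. Every edge of its wiring projects to an edge of $\Gamma$, with each $E^i$ sent to $E$.

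*Cycles.* Suppose the new wiring has a switching cycle. If it lies inside one $Z^i$, or avoids them all, it projects to a switching cycle of $\Gamma$, which is impossible. Otherwise it contains *excursions*: subpaths with both ends in copies of $Z$ and a non-empty interior outside them.

Consider an excursion whose two end edges are not both of the form $J^iE^i$. Its end edges have different projections, since otherwise they would be two premises of one $+$-node, by Lemma 6.6(c). It therefore projects to a switching cycle, or to a switching path which leaves $Z$ and returns. Both are impossible.

So every excursion begins and ends with an edge $J^iE^i$. But then the cycle enters some $Z^i$ along $E^iJ^i$ and can leave it only along the same edge, a contradiction. ∎

### 6.4 The three steps

*Proof of Theorem 5.4.* By Lemmas 6.1 and 6.2, it suffices to verify (B1) and (B2) and to give a dualizer with no switching cycle.

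**Structural step.** Apply Lemmas 5.1(a) and 6.7.

**Atomic step.** Start from the tree and dualizer of Lemma 6.7. Each $u_i$ lies outside the copies of $Z$, by Lemma 6.6(a). Replacing $u_i$ by several literals with the same parent and image preserves (B1) and (B2).

A child $b$ of $D^i$ and the literal $e_i$ lie over dual atoms and are bound by the same binders. So their instances are dual, and $b$ has the same instance as $u_i$. Moving $b$ to the place of $u_i$ therefore leaves its instance unchanged, and the dualizer restricts to a dualizer.

Let $P_i$ be the parent of $u_i$. A switching cycle in the result uses at most one of the new edges $bP_i$ for each $i$. Replace each such edge by the path
$$b,\ D^i,\ J^i,\ E^i,\ e_i,\ u_i,\ P_i .$$
This gives a switching cycle in the split proof, which is impossible.

**Logical step.** We check erasure, the fibration, the dualizer and the schedule in turn.

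*Erasure.* Record for each erased node the neighbour which caused its erasure. For a $+$-node erased by the third rule, take its last erased non-binder child. Following these causes connects every erased non-binder node to an initially erased child of $J$, by a path avoiding $J$.

This path is switching. A $+$-node erased from a child has no non-binder child left to erase, so the path continues to its parent. By Lemma 6.4(c), nothing is erased below the other children of $J$. The root survives because $J$ does.

Every other surviving $\times$-node keeps all its children. Every surviving $+$-node keeps its binders and a non-binder child. Mates survive together. Hence, outside $J$, erasure preserves (B1) and (B2).

*Fibration.* A maximal clique of a fograph never consists of existential binders alone, since the lowest $\times$-node it meets has a slot. So by Lemma 5.1(b) the part of $J$ over $A$ contains a slot, hence a literal, and some $i$ is live.

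If that part is a single slot $U$, each binder child of $U$ is a maximal clique of $U$ and so lies over $Y$. Each other child is connected and so lies over one $A_i$. Thus the $J_i$ are well formed. Lemma 5.1(b) gives (B1) for them. Condition (B2) is inherited for the old binders and immediate for the new ones.

*Dualizer.* Use the names $x$, $y$, $y'$ for the binders of $J$ over $X$, $Y$, $Y'$, and write $x_i$, $y'_i$ for the new binders of $J_i$. Let $\sigma$ substitute $\delta(y')$ for each $y$ present. The parent $U$ of these $y$ comes before $J$. So by (S1), no $y$ occurs in any $\delta(x)$ or $\delta(y')$. Put
$$\delta'(x_i)=\delta(x),\qquad \delta'(y'_i)=\delta(y'),\qquad \delta'(z)=\delta(z)\sigma\ \text{ for other surviving existentials } z.$$
Every surviving literal now has its old instance under $\sigma$, so $\delta'$ is a dualizer.

*Schedule.* Omit the erased nodes. Put the $J_i$ consecutively in the place of $J$, and the $U_i$, if any, in the place of $U$.

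A new jump starts at a $+$-node $V$ which had a jump to a binder child of $J$, so $V$ comes after $J$. It ends either at a new binder, or at a binder $z$ to which $U$ had a jump. In the second case the parent of $z$ comes before $U$. Thus (S1) holds.

Before the $J_i$, the new components refine the old ones. At $J_i$ the new binders are isolated. Its other children lie in distinct old components, and the preceding $J_j$ have connected only the component of $U$ to components over other $\bar A_j$. So (S2) holds at $J_i$.

Afterwards, identify the $J_i$ and the new binders with $J$. The two ends of each new jump from $V$ were already connected in $\Gamma_{\le V}$, through $J$. So the new components continue to refine the old ones, and (S2) persists. Lemma 6.4(a) completes the proof. ∎

## 7 Proof of the Termination Theorem

*Proof of Theorem 5.5.* A redex over $\chi$ has width at most the number of vertices of $\chi$, so there are finitely many ranks. Consider an admissible step at $J$.

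The redex $J$ is replaced by redexes of lower rank:

- A structural step gives redexes $J^i$ over the same cut. By Lemma 5.1(a), the slot $E$ is replaced, in the reduced tree, by the two or more children of $e_i$. So the width increases.
- An atomic step leaves no redex in place of $J$.
- A logical step gives redexes over subcuts.

The other redexes in $Z$, and their copies, have lower rank than $J$ by admissibility.

No remaining redex gains rank. Splitting and the moving of literals only alter the contents of its slots, and leave its width unchanged. Erasure either removes it or keeps all its children. A slot may then be left with a single $\times$-node, which can only increase the width.

So the multiset of ranks decreases in the multiset ordering, which is well-founded [DM79].

Now suppose the proof is not cut-free. Take a schedule, by Lemma 6.5. Among the redexes of greatest rank let $J$ be the earliest. Some step applies at $J$. By Lemma 6.6(a) every other redex it copies is earlier than $J$, hence of lower rank. So the step is admissible. ∎

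This strategy gives a bound. A step takes a source with $n$ vertices to one with at most $n^2$, and at most $n$ steps lower the greatest rank. With $r$ possible ranks, the size of the normal form is therefore at most the $r$-fold iterate of $n\mapsto 2^{2^{2n}}$. A tower is to be expected from the lower bounds for the sequent calculus [Sta79, Ore79].

*Proof of Corollary 5.7.* Let $\chi$ be exposed. Remove from $\mathcal C$ the cuts of which it is an iterated subcut, all of which are empty. Give $\chi$ strictly the highest priority. The strategy above then acts over $\chi$ until it is empty. A step creates redexes only over occupied cuts and their subcuts, so $\chi$ is never occupied again. ∎

## 8 Proof of the Looping Theorem

Let
$$\varphi=p\vee\bar p\vee\bar q\vee(p\wedge a\wedge\bar p)\vee(\bar a\wedge\bar a\wedge q),$$
with cuts $a\wedge\bar a$ and $(\bar p\vee\bar q)\wedge p\wedge q$, and the subcuts of the latter. We assemble sources from the following pieces. Superscripts again mark links.

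- A ***tap*** is a component $p\times a\times\bar p$ over $\varphi$.
- A ***caller*** is a redex $D\times(a^1+a^2)$ together with a component $\bar a^1\times\bar a^2\times q$ over $\varphi$. The slot $D$, a sum of literals $\bar a$, is its ***head***, and the literal $q$ is its ***tail***. The caller is ***free*** if its tail is linked to an isolated $\bar q$ over $\varphi$, directly or through one redex $\bar q\times q$.
- A ***cell*** consists of:
  - a redex $(\bar p^3+\bar q^4)\times p\times q^5$, its ***pin***;
  - an isolated $\bar q^5$ over $\varphi$;
  - a tap $p^3\times a^6\times\bar p$;
  - a caller with head $\bar a^6$ and tail $q^4$.

  The unmarked $p$ of the pin and $\bar p$ of the tap are its ***ports***.

We need three observations.

1. A switching path can cross a cell from port to port directly, by link 3, or by a detour through links 4, 1 and 6. So a kingdom containing a direct crossing contains the whole cell.
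2. A logical step at the pin replaces it by $\bar p^3\times p$ and $\bar q^4\times q^5$. The direct crossing remains, and the caller becomes free.
3. Apart from the children of its head, a free caller is attached to the rest of the wiring only at the head and the root. A switching path which enters it through the head cannot return. So the head and redex of a free caller lie outside the kingdom of the head of any other free caller.

**The invariant.** Call a proof ***ready*** if it has distinct free callers $d$ and $n$, a cell $u$, and a switching path $R$ such that:

- $R$ connects two children of the head of $d$, avoiding that head;
- $R$ passes through a tap $t$ whose $a$ is linked to a child $m$ of the head of $n$;
- after $t$, the path $R$ crosses $u$ directly, in either direction.

**A ready proof exists.** Chain a tap $t_1$, a tap $t_2$, a cell $u$ and a tap $t_3$, linking the open $\bar p$ of each to the open $p$ of the next. Link the two ends of the chain to isolated literals. Add a free caller $d$ whose head has two literals, linked to $t_1$ and $t_3$. Add a free caller $n$ whose head has one literal, linked to $t_2$.

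Keeping just one premise of each $+$-node always leaves a forest, so there is no switching cycle. Conditions (B1) and (B2) are immediate. Thus we have a proof, and the chain supplies $R$, with $t=t_2$.

**Two steps restore the invariant.** Given a ready proof, perform the atomic step at the redex of $d$, splitting at $a+a$. The kingdom of the head of $d$ contains $R$. It therefore contains $t$, $m$ and, by observation 1, all of $u$. By observation 3 it does not contain the head of $n$.

So the step makes two copies of each of $R$, $t$ and $u$. It puts both copies of $m$ in the head of $n$, which stays free. It moves the two copies of the last node of $R$ into the two $\bar a$-slots of the component $\bar a\times\bar a\times q$ of $d$.

Form a path $R'$ as follows:

- start at the first copy of $m$ and go to the first copy of $t$;
- follow the first copy of $R$ to its end, crossing the first copy of $u$;
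- pass through $\bar a\times\bar a\times q$ to the end of the second copy of $R$;
- follow that copy backwards, crossing the second copy of $u$, to the second copy of $t$;
- finish at the second copy of $m$.

This is a switching path between two children of the head of $n$, avoiding that head.

Now perform the logical step at the pin of the first copy of $u$. By observation 2 its caller $n'$ becomes free. The path $R'$, rerouted through $\bar p\times p$, still passes through the tap linked to the head of $n'$, and afterwards crosses the second copy of $u$. So the new proof is ready, with $n$ and $n'$ in the roles of $d$ and $n$. Repeating gives an infinite sequence of steps.

**Infinitely many normal forms.** Each repetition increases the number of $\times$-nodes over $p\wedge a\wedge\bar p$. In any reduct, every redex over $(\bar p\vee\bar q)\wedge p\wedge q$ has leaves over both $\bar p$ and $\bar q$. Hence no step ever erases anything, and that number never decreases. Stop after any number of repetitions and normalize by Theorem 5.5. The resulting cut-free proofs have unbounded size. ∎

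## 9 Conclusion and related work

This paper gave a terminating cut elimination procedure for first-order combinatorial proofs. Its steps are defined on the graphs themselves; schedules and explicit witnesses appear only in the arguments for correctness. This settles the classical part of the question on cut elimination in [Hug19, §17]. The intuitionistic part is not treated, and we do not obtain an associative composition.

Combinatorial proofs originate in [Hug06a]. Cut elimination for the propositional case is given in [Hug06b] and [Str17], and normalization for propositional intuitionistic combinatorial proofs in [HHS22]. First-order combinatorial proofs are related to deep inference in [HSW21]. Eliminating a quantifier cut without recorded witnesses follows unification nets [Hug18], where there is no contraction and so no copying.

Switching cycles are due to Danos and Regnier [DR89], and jumps to Girard [Gir91]. Schedules are a form of sequentialization, close to Danos's contractibility [Dan90]. Kingdoms come from the theory of linear proof nets [BW95, Bel97]. Reducing a topmost cut of greatest rank is Gentzen's idea [Gen35].

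The closest first-order work concerns proof forests [Hei10], Herbrand nets [McK13] and expansion trees with cut [AHW19]. Each has a weakly normalizing reduction, and the idea of copying kingdoms in classical cut elimination is McKinley's. These formalisms record witness terms and leave propositional reasoning to a tautology check, and the first two require prenex formulas. Combinatorial proofs do neither, so our procedure must also maintain the links, the dependencies and the skew fibration, including contractions which straddle the two sides of a cut.

The sequent calculus has a strongly normalizing cut elimination [UB01], in which a derivation fixes how cuts are nested. Theorem 5.8 shows what can happen when the nesting is instead recomputed from the graph: a cut can leave a kingdom and later capture a copy of itself. Heijltjes found an infinite reduction of proof forests, and conjectured strong normalization for a modified relation [Hei10]. Our loop is in a different system and does not decide that conjecture. Infinite behaviour also arises in the game semantics of Herbrand's theorem [ACHW18].
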